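\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[in]{fullpage}
\usepackage{algorithm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof that $O(n^{1-2/k})$ Bits Suffice\\ for Large Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Katzman, Seidell and Vorsanger showed that, for constant $k>3$ and constant $\epsilon$, the frequency moment $F_k$ of an insertion-only stream of polynomial length over $\{1,\dots,n\}$ can be $(1\pm\epsilon)$-approximated in one pass with $O(n^{1-2/k})$ bits. We give a short, self-contained proof of this theorem. The algorithm passes samples along chains of hash tables in which a new entry overwrites the old one, and the analysis uses only first and second moments. The proof works for every constant $k>2$.
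\end{abstract}

\section{Introduction}

We work with insertion-only streams in arbitrary order, and we measure memory in bits, including any stored random bits.

\begin{definition}
A \textbf{stream} is a sequence $D=p_1,\dots,p_m$ of elements of $[n]=\{1,\dots,n\}$. The \textbf{frequency} $f_i$ is the number of positions $s$ with $p_s=i$. The $k$-th \textbf{frequency moment} is $F_k=\sum_i f_i^k$, and $F_0$ is the number of distinct elements.
\end{definition}

The following question goes back to Alon, Matias and Szegedy \cite{ams}.

\begin{problem}
How many bits does a one-pass algorithm need in order to estimate $F_k$ within a factor $1\pm\epsilon$?
\end{problem}

Fix $k>2$ and a small constant $\epsilon$. Following \cite{ams,bjks}, Chakrabarti, Khot and Sun \cite{cks} proved that $\Omega(n^{1-2/k})$ bits are necessary. Indyk and Woodruff \cite{iw} matched this up to a polylogarithmic factor. Later work, including \cite{ako,bo}, reduced that factor, and Braverman, Katzman, Seidell and Vorsanger \cite{bksv} removed it for $k>3$.

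The proof in \cite{bksv} is long. It analyzes a three-parameter family of tournaments among samples and then modifies them to use signatures in three phases. It passes to $F_k$ by a martingale argument, and finally removes two of three passes. We know of no other proof of the theorem.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $k>2$ and $\epsilon\in(0,1)$ be constants. There is a one-pass algorithm that returns a $(1\pm\epsilon)$-approximation of $F_k$ with probability at least $2/3$ and uses
\[
O\big(n^{1-2/k}+n^{1/2-1/k}\log^4(nm)\big)
\]
bits. In particular, it uses $O(n^{1-2/k})$ bits when $m\le n^{O(1)}$.
\end{theorem}

For $k>3$ and polynomial $m$ this is the one-pass theorem of \cite{bksv}. Under the same convention on $m$ it also contains their three-pass theorem for $k\ge7$. The range $2<k\le3$ appears to be new. The algorithm need not know $m$, and its space bound holds for every outcome of its random choices.

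As in \cite{iw,bo,bksv}, the main work is to find heavy elements.

\begin{definition}
An element $h$ is \textbf{$\rho$-heavy} if $f_h^k\ge\rho F_k>0$.
\end{definition}

\begin{theorem}\label{thm:heavy}
Let $k>2$ and $\epsilon,\rho,\delta\in(0,1)$ be constants, and let $\nu\in[n]$. There is a one-pass algorithm that, on every stream, uses $O(\nu^{1-2/k}+\nu^{1/2-1/k}\log^4(nm))$ bits and returns a list of estimates $\hat f_i\le f_i$, with $\hat f_i=0$ for unlisted elements. If $F_0\le\nu$ and $h$ is $\rho$-heavy, then $\hat f_h\ge(1-\epsilon)f_h$ with probability at least $1-\delta$.
\end{theorem}

\subsection{Roadmap}

Sections \ref{sec:alg}--\ref{sec:space} find a frequent element when an upper bound on $F_k$ and a lower bound on the element's frequency are given. Section \ref{sec:remove} removes these assumptions and proves Theorem \ref{thm:heavy}. Section \ref{sec:main} deduces Theorem \ref{thm:main}. The rest of the introduction is not used in the proofs.

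Besides elementary inequalities we use one standard fact \cite{wc}. For constant $d$, a $d$-wise independent uniform hash function from a set of size $X$ to $[2^a]$ can be stored and evaluated in $O(\log X+a)$ bits. We assume $n\ge2$, and logarithms are to base $2$.

\subsection{Related work}

The closest work is \cite{bksv}, and we keep three of its ideas: sampling in two levels (first by a hash value, then by a coin), signatures that lengthen as a sample survives, and several time scales run in parallel. That paper builds on pick-and-drop sampling \cite{bo}, which also sums a geometric series over guesses of a scale, as we do in Section \ref{sec:remove}.

Sample-and-hold and multistage filters are due to Estan and Varghese \cite{ev}, and our chains combine the two. Jayaram, Woodruff and Zhou \cite{jwz} use sample-and-hold to find heavy elements for all $k>2$, with polylogarithmic overhead. They replace samples at random, compare only counters of similar age, and subsample the stream to normalize $F_k$. Each of these steps has a counterpart below. They also explain why the algorithms of \cite{bo,bksv} meet an obstacle at $k=3$.

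For the needle problem, a random-stream analogue of the example below, M.~Braverman, Garg, Li, Wang, Woodruff and Zhang \cite{needle} obtain the optimal number of bits in a range that corresponds to all $k>2$. BPTree \cite{bptree} finds an $\ell_2$-heavy element of an arbitrary stream with $O(1)$ words, but a word has $\log n$ bits.

Section \ref{sec:main} contains no new idea. It combines the subsampling of \cite{iw} with the random scaling used in priority sampling \cite{dlt} and precision sampling \cite{ako}. The choice of scale in Lemma \ref{lem:start} is a stopping-time argument of Calder\'on--Zygmund type. Our contribution is the chain of overwriting tables and its analysis.

\subsection{An Illustrative Example}

Let $m=n$ and $T=n^{1/k}$. Suppose that $h$ recurs every $n/T$ positions and that all other elements are distinct. Sampling each position with probability $1/T$ catches $h$ with constant probability. About $n/T^2=n^{1-2/k}$ other samples are taken before $h$ returns. So if samples are hashed into a table a constant factor larger than this, $h$ is unlikely to be overwritten in the meantime.

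A cell has no room for a full name. We therefore sample only from a random $O(1/T)$ fraction of $[n]$ that changes over time, and compare only those elements with the table. Then there are $O(n/T^2)$ comparisons between two occurrences of $h$, and a signature of constant length makes false matches a small fraction of them. An element that matches moves to a smaller table with longer signatures. There it must match twice, in the next table four times, and so on. The table sizes fall geometrically and the cell sizes grow linearly, so the total is $O(n/T^2)$ bits.

\subsection{Intuition}

A general stream, with $F_k\le N$ and $f_h$ about $T$, raises two difficulties.

\paragraph{Other frequent elements.} These also move along the chain and may overwrite $h$. Apart from false matches, only elements of frequency above $2^{r-1}$ reach level $r$, and they occupy $O(2^{-(k-1)r}N)$ positions. A write at level $r$ threatens only those samples of $h$ that were taken during its previous $O(2^r)$ occurrences. The product of the two factors is $2^{-(k-2)r}$, which is summable exactly when $k>2$. Since we average the damage over all occurrences of $h$, we never need to classify parts of the stream as good or bad.

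\paragraph{Bursts.} If $h$ comes in bursts, the random subset of $[n]$ has fewer chances to contain it. So chain $j$ uses a subset $2^j$ times larger, redraws it $2^j$ times more often, and starts at level $j$. We assign each occurrence of $h$ to the first chain for which it does not begin too large a burst. It then begins a large burst at the preceding scale, and this burst carries it quickly through its first table.

\section{Finding Heavy Elements and Proving Theorem \ref{thm:heavy}}

We first prove the following statement. A \emph{report} is an output of the element currently being read. The algorithm does not store its reports.

\begin{theorem}\label{thm:detector}
Let $k>2$ be a constant, and let $T=2^R\ge2$ and $N\ge T^k$ be powers of two. There is a one-pass algorithm, the $(N,T)$-\textbf{detector}, that on every stream uses $O(N/T^2+\log^2(nN))$ bits and makes $O(NT^{-k}\log T)$ reports. If $F_k\le N$ and $f_h\ge3T$, then with probability at least $1/8$ it reports $h$ no later than the $3T$-th occurrence of $h$.
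\end{theorem}

\subsection{Initial Algorithm}\label{sec:alg}

The parameters are listed in Table \ref{tab}. Positions are partitioned into consecutive \emph{$j$-windows}, and also into consecutive \emph{$r$-periods}. All lengths are powers of two, so every $j$-window lies in one $r$-period, and every $r$-period lies in one $(r+1)$-period.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$K\ge4$ & a sufficiently large power of two, depending only on $k$\\ \hline
$S=N/T^2$ & the target space; note that $S\ge T^{k-2}\ge1$\\ \hline
$\gamma=\frac12\min\{1,k-2\}$ & the rate at which tables shrink\\ \hline
$2^{-j}N/T$ & the length of a $j$-window\\ \hline
$A_r=K4^rN/T$ & the length of an $r$-period\\ \hline
$S_r$ & the number of cells at level $r$: the least power of two $\ge K2^{-\gamma r}S$\\ \hline
$U_r=K^32^{(\lceil k\rceil+11)r}$ & the number of possible signatures at level $r$\\ \hline
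\end{tabular}
\caption{Parameters of the detector, for $0\le j,r\le R$.}\label{tab}
\end{table}

There are \emph{chains} $j=0,\dots,R$. Chain $j$ has one table for each level $r=j,\dots,R$. This table has $S_r$ cells, and each cell is either empty or holds a signature in $[U_r]$ and a counter less than $2^r$.

We draw the following hash functions independently of each other.
\begin{itemize}
\item A $3$-wise independent function $a(j,W,i)$ with uniform values in $[T]$, where $W$ is a $j$-window and $i\in[n]$.
\item For each level $r$, a pairwise independent uniform function $\phi_r=(c_r,\sigma_r):[n]\to[S_r]\times[U_r]$, which gives an element its cell and its signature.
\end{itemize}
In chain $j$, call $i$ \emph{eligible} in $W$ if $a(j,W,i)\le2^j$. Call $i$ \emph{visible} in a period if it is eligible in some $j$-window of that period.

Each chain runs Algorithm \ref{alg}. The marks belong to the chain and are forgotten once the position has been processed. A position may receive several marks.

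\begin{algorithm}[ht]
\caption{Chain $j$, on reading $i=p_s$}\label{alg}
\begin{enumerate}
\item If $i$ is eligible in the current $j$-window, give $s$ the mark $j$ with probability $2^{-j}$, using fresh coins.
\item For $r=j,\dots,R$, do the following in the table of level $r$.
\begin{enumerate}
\item If $s$ begins an $r$-period, empty all cells.
\item If $i$ is visible in the current $r$-period and cell $c_r(i)$ holds the signature $\sigma_r(i)$, add one to its counter. If the counter reaches $2^r$, empty the cell and give $s$ the mark $r+1$.
\item If $s$ has the mark $r$ and cell $c_r(i)$ does not hold the signature $\sigma_r(i)$, overwrite the cell with this signature and the counter $0$.
\end{enumerate}
\item If $s$ has the mark $R+1$, report $i$.
\end{enumerate}
\end{algorithm}

Let $M_{j,r}(s)$ be the event that position $s$ receives the mark $r$ in chain $j$. The next fact is immediate from the algorithm and the nesting of windows and periods.

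\begin{fact}\label{fact}
We have $P(M_{j,j}(s))=1/T$. For $j\le r\le R$, the event $M_{j,r}(s)$ is determined by $a$, the coins and $\phi_j,\dots,\phi_{r-1}$, and it implies that $p_s$ is visible in the $r$-period of $s$.
\end{fact}

\subsection{Correctness of the Algorithm}\label{sec:correct}

Throughout this subsection we assume $F_k\le N$, and hence $m\le N$. Hidden constants here depend on $k$ but not on $K$.

\subsubsection{Counting Marks}

Fix a chain $j$ and a position $t$ with $p_t=h$, and put $B=M_{j,j}(t)$. We say that $i$ \emph{collides} in an $r$-period if $i$ is visible in it and some $i'\ne i$ with $\phi_r(i')=\phi_r(i)$ both occurs in it and is visible in it.

\begin{lemma}\label{lem:collide}
Fix an $r$-period, where $j\le r\le R$. An element $i$ collides in it with probability at most $2^{-kr}/(2T)$. If $i\ne h$, the same bound holds conditionally on $B$. Conditionally on $B$, the element $h$ collides with probability at most $2^{-r}/K$.
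\end{lemma}

\begin{proof}
The period contains $K4^r2^j$ windows of chain $j$, so an element is visible with probability at most $v=K16^r/T$. By a union bound over pairs of windows, two distinct elements are both visible with probability at most $v^2$. The event $B$ involves only coins and the single value $a(j,W,h)$, where $W$ is the window of $t$. By $3$-wise independence, both bounds therefore hold conditionally on $B$ for elements other than $h$.

At most $A_r$ elements occur in the period. Also $vA_r=K^22^{6r}S\ge1$ and $S_rU_r\ge K^42^{(k+10)r}S$. In the first two cases the collision probability is at most
\[
\frac{v^2A_r+v}{S_rU_r}\le\frac{2v^2A_r}{S_rU_r}\le\frac{2\cdot2^{-kr}}{KT},
\]
where the term $v$ accounts for $i'=h$. In the last case it is at most $vA_r/(S_rU_r)\le2^{-r}/K$.
\end{proof}

\begin{lemma}\label{lem:marks}
For $j\le r\le R$ and every position $s$,
\[
P(M_{j,r+1}(s))\le\mu_{r+1}(s):=\frac{2^{-kr}+2\cdot\one[f_{p_s}>2^r]}{T}.
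\]
If $p_s\ne h$, the same bound holds conditionally on $B$. Moreover,
\begin{equation}\label{eq:sum}
\sum_s\mu_{r+1}(s)\le3\cdot2^{-(k-1)r}N/T.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s$ receives the mark $r+1$ and that $i=p_s$ does not collide in the $r$-period of $s$. The entry whose counter reached $2^r$ was written and incremented within this period, by visible elements with hash value $\phi_r(i)$. So only $i$ wrote or incremented it. Since $i$ is visible throughout the period, every occurrence of $i$ after the write, up to $s$, incremented it. The write thus took place at the position $s'$ that lies exactly $2^r$ occurrences of $i$ before $s$. This position depends only on the stream, and
\[
M_{j,r+1}(s)\subseteq\{i\text{ collides in the $r$-period of }s\}\cup M_{j,r}(s').
\]
The last event is empty if $s'$ does not exist, in particular if $f_i\le2^r$.

Start from $P(M_{j,j}(\cdot))=1/T$ and apply this inclusion repeatedly with Lemma \ref{lem:collide}. Every mark has probability at most $(1+\frac12\sum_{r\ge0}2^{-kr})/T\le2/T$, and one more application gives $\mu_{r+1}(s)$. If $i\ne h$, conditioning on $B$ changes neither the starting value $1/T$ nor the collision bounds, so the same argument applies.

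Finally, the number of positions $s$ with $f_{p_s}>2^r$ is $\sum_{i:f_i>2^r}f_i\le2^{-(k-1)r}N$. Together with $m\le N$ this gives \eqref{eq:sum}.
\end{proof}

\subsubsection{Sampling the Heavy Element}

Now suppose $f_h\ge3T$, and let $H$ be the set of positions of the first $T$ occurrences of $h$. For $t\in H$, let $j(t)$ be the least $j\ge0$ such that fewer than $2^{j+1}$ members of $H$ follow $t$ in its $j$-window. Clearly $j(t)\le R$. Put $B_t=M_{j(t),j(t)}(t)$.

\begin{lemma}\label{lem:start}
$P(\bigcup_{t\in H}B_t)\ge1/6$.
\end{lemma}

\begin{proof}
Let $X$ count the events $B_t$ that occur, so $E(X)=1$. For $t<t'$, the events $B_t$ and $B_{t'}$ are independent unless $j(t)=j(t')=j$ and both positions lie in the same $j$-window. In that case $P(B_t\cap B_{t'})=(2^j/T)4^{-j}=2^{-j}/T$, and each $t$ has fewer than $2^{j+1}$ such partners $t'$. Hence $E(X^2)\le1+1+2T\cdot(2/T)=6$, and $P(X>0)\ge E(X)^2/E(X^2)\ge1/6$.
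\end{proof}

\subsubsection{Reaching the End of the Chain}

Let $t\in H$ and $j=j(t)$. For $j\le r\le R$, let $t_r$ be the position of the $(2^{r+1}-2^j)$-th occurrence of $h$ after $t$, and let $J_r(t)$ be the set of positions in $(t,t_r]$. Note that $t_R$ comes no later than the $3T$-th occurrence of $h$. We say that $t$ \emph{fails at level $r$} if one of the following happens in chain $j$:
\begin{enumerate}
\item[(i)] an $r$-period begins in $J_r(t)$;
\item[(ii)] $h$ collides in the $r$-period of $t$;
\item[(iii)] some $s\in J_r(t)$ with $p_s\ne h$ has the mark $r$ and satisfies $c_r(p_s)=c_r(h)$.
\end{enumerate}

\begin{lemma}\label{lem:survive}
If $B_t$ occurs and $t$ fails at no level, then $h$ is reported by position $t_R$.
\end{lemma}

\begin{proof}
Put $t_{j-1}=t$. We show by induction on $r=j,\dots,R+1$ that some occurrence of $h$ in $[t,t_{r-1}]$ has the mark $r$. For $r=j$ this is $B_t$. Suppose it holds for some $r\le R$. After that occurrence, cell $c_r(h)$ holds $\sigma_r(h)$. Since (i) does not happen, $[t,t_r]$ lies in one $r$-period, and $h$ is visible in it. Since (ii) and (iii) do not happen, no other element changes the cell during $J_r(t)$. So within $2^r$ further occurrences of $h$, and therefore by position $t_r$, the counter reaches $2^r$ and an occurrence of $h$ receives the mark $r+1$.
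\end{proof}

\begin{lemma}\label{lem:fail}
$\sum_{t\in H}P(B_t\text{ occurs and $t$ fails at some level})=O(1/K)$.
\end{lemma}

\begin{proof}
Fix $r$. Since $P(B_t)=1/T$, it suffices to show
\[
\frac1T\sum_{t\in H:\,j(t)\le r}P(t\text{ fails at level }r\mid B_t)=O(2^{-\gamma r}/K)
\]
and then sum over $r$. We use the observation that \emph{each position lies in $J_r(t)$ for at most $2^{r+1}$ values of $t$}.

Fewer than $N/A_r=T/(K4^r)$ periods begin after position $1$. By the observation, (i) contributes at most $2^{1-r}/K$. By Lemma \ref{lem:collide}, (ii) contributes at most $2^{-r}/K$.

For (iii), Fact \ref{fact} shows that $c_r$ is independent of the pair of events $B_t$ and $M_{j,r}(s)$. So a position $s$ with $p_s\ne h$ causes (iii) with conditional probability $P(M_{j,r}(s)\mid B_t)/S_r$. By Lemma \ref{lem:marks} and the observation, the $t$ with $j(t)<r$ contribute at most
\[
\frac{2^{r+1}}{TS_r}\sum_s\mu_r(s)\le3\cdot2^k\,2^{-(k-2)r}\frac{S}{S_r}.
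\]
For $j(t)=r$ we have $P(M_{r,r}(s)\mid B_t)=1/T$, so these $t$ contribute at most
\[
\frac1{T^2S_r}\sum_{t:\,j(t)=r}|J_r(t)|\le2^{1-r}\frac{S}{S_r}.
\]
To see the last inequality for $r=0$, note that the sets $J_0(t)$ are disjoint. For $r\ge1$, the minimality of $j(t)$ puts the next $2^r$ occurrences of $h$ in the $(r-1)$-window of $t$, so $|J_r(t)|\le2^{1-r}N/T$.

Both contributions are $O(2^{-2\gamma r}S/S_r)=O(2^{-\gamma r}/K)$.
\end{proof}

\subsection{Space Complexity}\label{sec:space}

\begin{proof}[Proof of Theorem \ref{thm:detector}]
The detector runs all the chains. It ignores positions after the $N$-th and suppresses all reports after the first $300(R+1)N/T^k$.

Suppose that $F_k\le N$ and $f_h\ge3T$. By \eqref{eq:sum} with $r=R$, the chains produce at most $3(R+1)N/T^k$ reports in expectation. So a report is suppressed with probability at most $1/100$. By Lemmas \ref{lem:start}--\ref{lem:fail}, $h$ is reported in time with probability at least $1/6-O(1/K)-1/100$. We fix $K$ so that this is at least $1/8$.

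There are $r+1$ tables of level $r$, and each of their cells takes $O(r+1)$ bits. Since $S\ge2^{\gamma r}$, we have $S_r\le2K2^{-\gamma r}S$. The tables therefore take
\[
\sum_{r=0}^RO\big((r+1)^22^{-\gamma r}S\big)=O(S)
\]
bits. Each of the $R+2$ hash functions takes $O(\log(nN))$ bits. So do the position counter, the report counter and the visibility test, which runs through the windows of the current period.
\end{proof}

\subsection{Removing Assumptions}\label{sec:remove}

To \emph{rescale} a stream by a power of two $q$, keep each position independently with probability $q$ if $q<1$, and repeat each position $q$ times if $q\ge1$.

\begin{fact}\label{fact:rescale}
After rescaling by $q$, the expected $k$-th moment is $O(qm+q^kF_k)$.
\end{fact}

\begin{proof}
Let $Y$ be the new frequency of $i$ and let $\lambda=qf_i$. It suffices to show $E(Y^k)=O(\lambda+\lambda^k)$, which is clear for $q\ge1$. Otherwise $Y$ is binomial, so its $l$-th factorial moment is at most $\lambda^l$. Hence $E(Y^d)=O(\lambda+\lambda^d)$ for $d=\lceil k\rceil$. Now use $E(Y^k)\le E(Y^d)$ if $\lambda\le1$, and $E(Y^k)\le E(Y^d)^{k/d}$ if $\lambda>1$.
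\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Put $\beta=1/2-1/k$, and let $C$ be a sufficiently large constant. \emph{Epoch} $e\ge0$ consists of the positions $2^e\le s<2^{e+1}$. In epoch $e$, do the following for every power of two $T\ge2$ with $T^k\le C\nu$. Let $q$ and $N$ be the least powers of two, allowing negative exponents, such that
\[
q\ge T^k/2^e,\qquad N\ge CT^k\,(C\nu/T^k)^\beta.
\]
Feed the epoch, rescaled by $q$, to a new $(N,T)$-detector, and discard the detector when the epoch ends.

When an element is first reported, add it to a list. Count its occurrences in $D$ exactly, from the current one to the end of the stream. This count is $\hat f_i$, so $\hat f_i\le f_i$ always.

\emph{Space.} Since $k-2=2k\beta$, we have $N/T^2=O((\nu T^k)^\beta)$. These terms grow geometrically with $T$, so their sum is $O(\nu^{2\beta})=O(\nu^{1-2/k})$. Over the whole stream there are $O(\log^2(nm))$ detectors. Each makes $O(\nu^\beta\log n)$ reports, and a list entry takes $O(\log(nm))$ bits. The list and the remaining logarithmic terms thus take $O(\nu^\beta\log^4(nm))$ bits.

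\emph{Correctness.} Let $F_0\le\nu$ and let $h$ be $\rho$-heavy. Hidden constants below do not depend on $C$. Call the first $\lceil\epsilon f_h\rceil$ occurrences of $h$ \emph{early}. There are $\Omega(F_k^{1/k})$ of them, and the sum of $(2^e/m)^{\beta/k}$ over the nonempty epochs is $O(1)$. So some epoch $e$ contains
\begin{equation}\label{eq:g}
g=\Omega\big(x^{\beta/k}F_k^{1/k}\big)
\end{equation}
early occurrences, where $x=2^e/m\le1$ and $1\le g\le2^e$.

Let $T$ be the least power of two with $T^{k-1}\ge8\cdot2^e/g$, so $T\ge2$. H\"older's inequality gives $m\le\nu^{1-1/k}F_k^{1/k}$. With \eqref{eq:g} and $\beta<1$, this yields
\[
T^{k-1}=O(2^e/g)=O\big(x^{1-\beta/k}\nu^{1-1/k}\big)=O\big((x\nu)^{1-1/k}\big).
\]
Thus $T^k\le Cx\nu$ if $C$ is large. In particular, the algorithm runs a detector for this $T$ in epoch $e$, and $1/x\le C\nu/T^k$.

For this detector, $8T\le qg=O(T)$. The number of copies of early occurrences that it receives has mean $qg\ge16$ and variance at most $qg$. By Chebyshev's inequality, this number is at least $3T$ with probability at least $3/4$. By Fact \ref{fact:rescale} and \eqref{eq:g}, the expected $k$-th moment of its input is
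\[
O(q2^e+q^kF_k)=O\big(T^k+(qg)^kx^{-\beta}\big)=O\big(T^k(C\nu/T^k)^\beta\big),
\]
which is at most $N/4$ if $C$ is large. So both assumptions of Theorem \ref{thm:detector} hold with probability at least $1/2$, with the $3T$-th copy of $h$ coming from an early occurrence.

It follows that $h$ is reported at an early occurrence with probability at least $1/16$, and then $\hat f_h\ge(1-\epsilon)f_h$. Running $O(\log(1/\delta))$ independent copies with a common list raises the probability to $1-\delta$.
\end{proof}

\section{Proving Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
We may assume that $\epsilon\le1/2$ and that the stream is nonempty. Put
\[
b=\lceil100/\epsilon^2\rceil,\qquad\delta=\frac1{60b},\qquad\rho=\frac1{1+4b/\delta}.
\]
Replace each arriving element $i$ by the $2b$ elements $(i,1),\dots,(i,2b)$. This multiplies $n$, $m$ and $F_k$ by the known constant $2b$. So we may also assume that $f_i^k\le F_k/(2b)$ for all $i$.

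\emph{Algorithm.} Let $Q$ be the least power of two with $Q\ge n$. Draw pairwise independent $u_1,\dots,u_n$, uniform on $\{1/Q,2/Q,\dots,1\}$. For $0\le l\le\log Q$, let $D_l$ be the substream of the elements $i$ with $u_i\le2^{-l}$. Run the algorithm of Theorem \ref{thm:heavy} on $D_l$ with parameters $\epsilon,\rho,\delta$ and
\[
\nu_l=\min\{n,\ 1+\lceil2^{-l}n/\delta\rceil\}.
\]
Let $\hat f_i\le f_i$ be the largest estimate obtained for $i$. Return $b$ times the $b$-th largest of the numbers $\hat f_i^k/u_i$. Since $\nu_l=O(2^{-l}n)$, the space bounds form geometric series, and their sum is as claimed.

\emph{Exact frequencies would suffice.} Put $\theta_\pm=(1\pm\epsilon)F_k/b$ and $I_\pm=\{i:f_i^k/u_i\ge\theta_\pm\}$. Since $f_i^k\le\theta_\pm$, the probability that $i\in I_\pm$ lies between $f_i^k/\theta_\pm-1/Q$ and $f_i^k/\theta_\pm$. Hence
\[
E|I_+|\le b-\epsilon b/2,\qquad b+\epsilon b/2\le E|I_-|\le2b.
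\]
By pairwise independence both variances are at most $2b$. Chebyshev's inequality gives $|I_+|<b\le|I_-|$, except with probability at most $16/(\epsilon^2b)\le0.16$.

\emph{The frequencies that matter are well estimated.} Fix $i$ with $P(i\in I_-)>0$. Then $\pi=f_i^k/\theta_-$ lies in $[1/Q,1]$, and we choose $l$ with $2^{-l-1}<\pi\le2^{-l}$. Condition on $i\in I_-$, that is, on $u_i\le\pi$. Then $i$ belongs to $D_l$, and every other element of $D$ does so with probability $2^{-l}$. In expectation, the other elements contribute at most $2^{-l}n$ to $F_0(D_l)$ and at most
\[
2^{-l}F_k\le2\pi F_k\le4bf_i^k
\]
to $F_k(D_l)$. By Markov's inequality, with probability at least $1-2\delta$ we have $F_0(D_l)\le\nu_l$ and $i$ is $\rho$-heavy in $D_l$. Theorem \ref{thm:heavy} then gives
\[
P\big(\hat f_i<(1-\epsilon)f_i\mid i\in I_-\big)\le3\delta.
\]
Summing over $i$, the probability that some $i\in I_-$ has $\hat f_i<(1-\epsilon)f_i$ is at most $3\delta\,E|I_-|\le0.1$.

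So with probability at least $0.74$, fewer than $b$ of the numbers $\hat f_i^k/u_i$ reach $\theta_+$, and at least $b$ of them reach $(1-\epsilon)^k\theta_-$. The output then lies between $(1-\epsilon)^{k+1}F_k$ and $(1+\epsilon)F_k$. Replacing $\epsilon$ by $\epsilon/(k+1)$ completes the proof.
\end{proof}

\end{document}
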